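# A short proof of the retractor theorem of local positive logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodríguez Fanlo and Segel, extending work of Hrushovski, characterised the existence of retractors in local positive logic by five equivalent conditions. We prove their theorem in full, using only first-order compactness, downward Löwenheim–Skolem and Zorn's lemma. One maximal consistent family of Henkin witnesses replaces all the direct limits in the known proof, and neither the theory of types nor the joint continuation property is needed. The Universality Lemma, the uniqueness and size of retractors, and the compactness of balls of automorphisms follow from the same lemmas.

## 1. The theorem

### 1.1 Definitions

We follow [RS1, RS2]. A *local language* $L$ is a many-sorted language with relation symbols and constants. Each sort carries an ordered commutative monoid of binary relation symbols, the *locality relations*, with operation $*$ and with equality as identity and least element. Each pair $c,c'$ of constants of one sort is assigned a locality relation $d_{c,c'}$. We write $|L|$ for the number of formulas, which is infinite.

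All structures have nonempty sorts. A structure is *local* if it satisfies the following.

- **(A1–A4)** Locality relations are symmetric; $d\subseteq d'$ when $d\preceq d'$; $d\circ d'\subseteq d*d'$; and $d_{c,c'}(c,c')$ holds.
- **(A5)** Any two elements of the same sort satisfy some locality relation.

A *ball* is a set $d(a)=\{b:d(b,a)\}$. *Positive* formulas are built from atomic formulas by $\wedge,\vee,\exists$, and *negative* formulas are their negations. An *lp formula* (local positive formula) is a positive formula whose quantifiers all have the form $\exists x\in d(t)$, with $t$ a term other than $x$. The closed sets of the *lp topology* are the intersections of sets defined by lp formulas with parameters. Compactness of a ball refers to this topology, which need not be Hausdorff.

Fix a set $T$ of negative sentences. **"Model" means local model of $T$**, unless another theory is named.

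- A *continuation* of a model $A$ is a model $B$ with a homomorphism $A\to B$. Parameters from $A$ are interpreted in $B$ through this map. Two models are *compatible* if they have a common continuation.
- Homomorphisms preserve positive formulas. A *positive embedding* is a homomorphism that also reflects them. A model is *lpc* (locally positively closed) if every homomorphism from it to a model is a positive embedding.
- A model $C$ is a *retractor* if every homomorphism $f:C\to B$ to a model has a *retraction*, that is, a homomorphism $r:B\to C$ with $rf=\mathrm{id}$.
- A model $N$ is *$\kappa$-saturated* if, for all positive embeddings $f:A\to N$ and $g:A\to B$ with $A,B$ models of size less than $\kappa$, there is a homomorphism $h:B\to N$ with $hg=f$.

Let $x,y$ be single variables of one sort and $z$ a finite tuple. Call an lp formula $\varphi(x,y,z)$ *separating* if no model satisfies $\exists xz\,\varphi(x,x,z)$. A *bound* for a finite tuple $v$ of variables is a conjunction of locality conditions: one condition $d_i(v_i,c_i)$ for each $v_i$ whose sort has a constant $c_i$, and one condition $d_{ij}(v_i,v_j)$ for each pair of the same sort.

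The theory $T$ is *LPCo* (locally positively compact) if, for every separating $\varphi$, bound $\beta(x,z)$ and locality relation $d$, there is $k\ge1$ such that no model satisfies
$$
\exists x_1\dots x_k\,z\ \bigwedge_{i\ne j}\bigl(\beta(x_i,z)\wedge d(x_i,x_j)\wedge\varphi(x_i,x_j,z)\bigr). \tag{$*_k$}
$$

Finally, for $A\subseteq M$, the language $L(A)$ names the elements of $A$, with the new relations $d_{c,c'}$ chosen to hold in $M$. The set of negative $L(A)$-sentences true in $M$ is $\mathrm{Th}_-(M/A)$.

### 1.2 Statement

The results of [RS2] on the existence of retractors culminate in the following theorem, which I take as that paper's main theorem.

**Theorem** [RS2, Theorem 3.37]. *For an lpc model $M$, the following are equivalent.*

1. *$M$ has a continuation in which every ball is compact.*
2. *Some retractor is compatible with $M$.*
3. *The lpc models compatible with $M$ have bounded cardinality.*
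4. *$\mathrm{Th}_-(M/M)$ is LPCo in the language $L(M)$.*
5. *Every $|L(M)|^+$-saturated lpc model containing $M$ as a positive substructure is a retractor.*

### 1.3 Previous work

Without locality, the subject goes back to the work of Mycielski, Węglorz, Ryll-Nardzewski and Taylor on atomic compactness [M, W, MR, T]. Modern accounts are [H2, §2] and [S, §2]; see [K] for the chain construction of saturated models in positive logic.

Hrushovski introduced local positive logic in the one-sorted case. He proved that LPCo theories have retractors and that balls in retractors are compact [H1, Proposition 2.1, Lemma 2.3]. He attributes the LPCo condition to Taylor.

The only proof of the full Theorem that I know is that of [RS2]. It establishes seven implications, two of them by citing [H1]. It also uses:

- the existence of lpc continuations and the closure of lpc models under direct limits [RS1];
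- a transfinite iteration of these two results to obtain saturated lpc models [RS2, Theorem 3.6];
- a further direct-limit argument, with Zorn's lemma on isomorphism classes, to obtain retractors [RS2, Theorem 3.19];
- local positive types over parameters and their relation to saturation [RS2, §2, Lemma 3.4];
- the joint continuation property over pointed sets [RS1] and the transitivity of compatibility [RS2, Lemma 3.18].

### 1.4 What is new

The contribution is a simpler proof, with two changes.

**One construction replaces the first three items above.** In Lemma 1 we reserve witnesses in advance for every small set of atomic formulas, and then take a maximal consistent family of these sets. This single step gives a model that is lpc, saturated and of controlled size. It needs no chain of models and no cofinality argument.

**The last two items are not needed.** We work with solvability of sets of formulas and prove the single cycle $(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(2)\Rightarrow(1)$. In this order (4) follows directly from first-order compactness, so the maximal-family and open-cover argument used for it in [RS2] also disappears.

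There are two small by-products. In (5), $|L|^+$-saturation suffices. Also, the weak completeness hypothesis in [RS2, Corollary 3.40] can be dropped.

The other ingredients are known ideas, and all are proved below. Witnessing constants are due to Henkin [He]. The link between systems of formulas and retractions is due to Węglorz [W]. Lemma 2(b) is the argument of [MR], also used in [RS2, Theorem 3.25]. Lemma 4 is a relative form of [H1, Proposition 2.1(1)], and I claim no novelty for its idea.

## 2. Four lemmas

Let $T_0$ be the universal first-order theory consisting of $T$ and (A1–A4). "Consistent" has its ordinary first-order meaning. Let $\mathrm{Diag}(A)$ be the set of atomic $L(A)$-sentences true in $A$. We use one observation about locality.

> **(L)** Let $h$ be a homomorphism from a model $A$ to a structure $U\models T_0$, not necessarily local. Suppose $h(A)\subseteq X\subseteq U$ and every element of $X$ lies in a ball centred in $h(A)$. Then $X$ is a continuation of $A$.

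Indeed, $X$ is a substructure of $U$, so it satisfies $T_0$. Two elements $b,b'\in X$ of the same sort are joined by a path $b,h(a),h(a'),b'$ of locality relations. Composing these gives (A5).

A *solution* of a set of formulas is an assignment to its free variables, the *unknowns*, that makes every formula true. There may be infinitely many unknowns.

**Definition.** Let $\lambda\ge|L|$. A model $N$ is *$\lambda$-closed* if every set of at most $\lambda$ positive formulas over $N$ that is solvable in a continuation of $N$ is solvable in $N$.

Applying this to a single sentence shows that a $\lambda$-closed model is lpc.

**Lemma 1.** *For $\lambda\ge |L|$, every model $A$ has a $\lambda$-closed continuation of size at most $\kappa=(|A|+2)^\lambda$.*

*Proof.* Let $W$ consist of $A$ and $\kappa$ new constants of each sort. Fix $\lambda$ variables of each sort. A *task* is a set of at most $\lambda$ atomic formulas in these variables, with parameters in $W$, that contains for each of its variables $x$ a formula $d(x,a)$ with $a\in A$.

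There are at most $\kappa^\lambda=\kappa$ tasks. So we can reserve a different new constant, of the right sort, for each pair consisting of a task and one of its variables. Let $\Sigma^w$ be the result of substituting into the task $\Sigma$ the constants reserved for it.

For a set $S$ of tasks, let $W_S$ consist of $A$ and the constants reserved for members of $S$. Put
$$\Gamma_S=T_0\cup\mathrm{Diag}(A)\cup\bigcup_{\Sigma\in S}\Sigma^w .$$
Call $S$ *admissible* if $\Gamma_S$ is consistent and all parameters of members of $S$ lie in $W_S$. The empty set is admissible. By compactness, so is the union of a chain of admissible sets. Zorn's lemma gives a maximal admissible $S$.

Take a structure satisfying $\Gamma_S$, and let $N$ be the set of its elements named by $W_S$. Then $|N|\le\kappa$, and by (L) $N$ is a continuation of $A$. Both $N$ and its continuations satisfy $\Gamma_S$, since the sentences added to $T_0$ are atomic.

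Let $\Phi$ be a set of at most $\lambda$ positive formulas over $N$, with a solution in a continuation $N'$. We turn $\Phi$ into a task. Write each member as a disjunction of existentially quantified conjunctions of atomic formulas. Keep the atomic formulas of one true disjunct, treating its quantified variables as fresh unknowns. For each unknown $x$, use (A5) to add a formula $d(x,a)$, with $a\in A$, that is true of its value in $N'$. Name the parameters by constants in $W_S$.

After renaming variables, this gives a task $\Sigma$ with parameters in $W_S$. It is solvable in $N'$, and any solution of $\Sigma$ yields a solution of $\Phi$.

Suppose $\Sigma\notin S$. Then its reserved constants lie outside $W_S$, so they occur neither in $\Gamma_S$ nor in $\Sigma$. Interpreting them by the solution in $N'$ shows that $S\cup\{\Sigma\}$ is admissible, contrary to maximality. Hence $\Sigma\in S$, and its reserved constants solve it in $N$. ∎

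A *system* over a model $N$ is a set of lp formulas over $N$ that *confines* each unknown $x$ to a ball, by containing a formula $d(x,a)$ with $a\in N$. It is *finitely solvable* in a model if each finite subset is solvable there.

**Lemma 2.** *Let $\Sigma$ be a system over $N$ that is finitely solvable in $N$.*

*(a) $\Sigma$ is solvable in a continuation of $N$.*

*(b) If every ball of $N$ is compact, then $\Sigma$ is solvable in $N$.*

*Proof.* (a) By compactness, $\Sigma$ has a solution in an elementary extension $U$ of $N$. Let $N'$ be the union of the balls of $U$ centred in $N$. It contains the solution, and by (L) it is a continuation of $N$. Since $d\circ d'\subseteq d*d'$, it contains every ball of $U$ centred in $N'$. So lp formulas have the same truth values in $N'$ as in $U$.

(b) By Zorn's lemma, take a maximal partial assignment of unknowns to elements of $N$ under which $\Sigma$ remains finitely solvable. Substitute these values into $\Sigma$, and suppose some unknown $x$ is unassigned.

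For each finite $\Sigma_0\subseteq\Sigma$, take $\bigwedge\Sigma_0$ and existentially quantify the remaining unknowns other than $x$ over their confining balls. This lp formula defines a nonempty closed subset of the ball confining $x$. These subsets shrink as $\Sigma_0$ grows, so they have a common point. Assigning that point to $x$ contradicts maximality. Thus the assignment is total, and it solves $\Sigma$. ∎

Homomorphisms are solutions of systems. Let $g$ be a sort-preserving map from a model $A$ to a local structure $B$, and take an unknown $x_b$ for each $b\in B$. Let $\Delta(B/A)$ be the set of atomic formulas over $A$ that hold in $B$ under $x_b\mapsto b$ and $a\mapsto g(a)$. By (A5) it is a system over $A$, and its size is at most $|L|+|A|+|B|$. The following is immediate from the definitions.

> **(D)** The solutions of $\Delta(B/A)$ in a continuation $f:A\to N$ are the homomorphisms $h:B\to N$ with $hg=f$. If $g$ is a positive embedding, then $\Delta(B/A)$ is finitely solvable in $A$, and hence in every continuation of $A$.

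**Lemma 3.** *For $\lambda\ge|L|$, a model $N$ is $\lambda$-closed if and only if it is lpc and $\lambda^+$-saturated.*

*Proof.* Let $N$ be $\lambda$-closed, and hence lpc. Let $A\to N$ and $A\to B$ be positive embeddings with $|A|,|B|\le\lambda$. By (D) and Lemma 2(a), $\Delta(B/A)$ is solvable in a continuation of $N$. It is therefore solvable in $N$, which gives the required homomorphism.

Conversely, let $N$ be lpc and $\lambda^+$-saturated. Let $\Phi$ be a set of at most $\lambda$ positive formulas over $N$, solvable in a continuation $N'$. As $N$ is lpc, we may assume $N\subseteq N'$. Choose elementary substructures $A\preceq N$ and $B\preceq N'$ of size at most $\lambda$, where $A$ contains the parameters of $\Phi$, and $B$ contains $A$ and a solution.

The inclusion $A\subseteq N'$ is a positive embedding, hence so is $A\subseteq B$. Saturation gives a homomorphism $B\to N$ fixing $A$, and it carries the solution to a solution in $N$. ∎

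Let $O\subseteq N$ consist of one element of each sort. A *clique over $O$*, in a continuation of $N$, is a subset $K$ of a ball centred in $O$ with the following property: for some separating $\varphi$ and some tuple $e$ from $O$, we have $\varphi(a,b,e)$ for all distinct $a,b\in K$.

**Lemma 4.** *If $N$ is $|L|$-closed and all cliques over $O$ in continuations of $N$ are finite, then $N$ is a retractor.*

*Proof.* Let $f:N\to B$ be a continuation. By Lemma 1 there is a homomorphism $g:B\to P$ with $P$ lpc. As $N$ is lpc, $gf$ is an embedding. It suffices to show that it is onto, since $(gf)^{-1}g$ is then a retraction of $f$. Regard $N$ as a substructure of $P$.

Let $\Psi$ be the set of formulas $\psi(x,y)=\varphi(x,y,e)$, where $\varphi$ is separating and symmetric in $x,y$, and $e$ is a tuple from $O$. Then $|\Psi|\le|L|$.

*Step 1: any distinct $b,c\in P$ of the same sort satisfy some $\psi\in\Psi$.*

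No continuation of $P$ identifies $b$ and $c$. So by (L), the theory $T_0\cup\mathrm{Diag}(P)\cup\{b=c\}$ is inconsistent. By compactness there is a conjunction $\theta(b,c,u)$ of members of $\mathrm{Diag}(P)$ such that $T_0\vdash\neg\exists xw\,\theta(x,x,w)$. Here $u=(u_1,\dots,u_n)$ lists the other parameters. Choose balls $d_i(e_i)\ni u_i$ with $e_i\in O$, and take
$$\varphi(x,y,z)=\exists w_1\in d_1(z_1)\cdots\exists w_n\in d_n(z_n)\ \bigl(\theta(x,y,w)\vee\theta(y,x,w)\bigr).$$
This formula is separating and symmetric, and $\varphi(b,c,e)$ holds.

*Step 2: every $c\in P$ lies in $N$.*

Choose a ball $d(o)\ni c$ with $o\in O$. For each $\psi\in\Psi$ on the sort of $c$, choose a maximal set $F_\psi\subseteq N\cap d(o)$ such that
$$\psi(c,a)\ \text{ for all } a\in F_\psi,\qquad \psi(a,b)\ \text{ for all distinct } a,b\in F_\psi .$$
Each $F_\psi$ is a clique, hence finite. Therefore the set
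$$\{d(x,o)\}\cup\bigcup_\psi\{\psi(x,a):a\in F_\psi\}$$
has at most $|L|$ members. It is solved by $c$, so it is solved by some $c'\in N$.

If $c'\ne c$, Step 1 gives $\psi$ with $\psi(c,c')$. Then $F_\psi\cup\{c'\}$ has both properties required of $F_\psi$, so $c'\in F_\psi$ by maximality. But then $\psi(c',c')$ holds, which is impossible for a member of $\Psi$. Hence $c=c'\in N$. ∎

## 3. Proof of the Theorem

Since $M$ is lpc, the definition of $\mathrm{Th}_-(M/M)$ gives the following.

> **(†)** A positive sentence over $M$ holds in some local model of $\mathrm{Th}_-(M/M)$ if and only if it holds in $M$, if and only if it holds in some continuation of $M$.

**(1)⇒(3).** Let $N$ be a continuation of $M$ with compact balls. Let $P$ be lpc, and let $Q$ be a common continuation of $M$ and $P$. The map $M\to Q$ is a positive embedding, so (D) and Lemma 2(b) give a homomorphism $Q\to N$. The composite $P\to Q\to N$ is injective because $P$ is lpc. Thus $|P|\le|N|$.

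**(3)⇒(4).** Suppose $\varphi,\beta,d$ witness that $\mathrm{Th}_-(M/M)$ is not LPCo. By (†), $M$ satisfies $(*_k)$ for every $k$. Every sort has a constant in $L(M)$, so $\beta$ confines all its variables. Hence, for any infinite cardinal $\mu$, the conjuncts of
$$\beta(x_i,z)\wedge\varphi(x_i,x_j,z)\qquad(i,j<\mu,\ i\ne j)$$
form a system that is finitely solvable in $M$.

By Lemma 2(a) and then Lemma 1, this system has a solution in an lpc continuation $P$ of $M$. By (†), $P\models\neg\exists xz\,\varphi(x,x,z)$, so the $x_i$ take distinct values. Thus $|P|\ge\mu$, and (3) fails.

**(4)⇒(5).** Let $N\supseteq M$ be lpc and merely $|L|^+$-saturated. By Lemma 3 it is $|L|$-closed. Choose $O$ inside $M$.

Consider a clique in a continuation of $N$, with ball $d(o)$ and formula $\varphi(x,y,e)$. By (†), this formula is separating for $\mathrm{Th}_-(M/M)$. Apply (4) to it, with $z$ empty, the bound $d(x,o)\wedge x=x$ and the locality relation $d*d$. By (†), some $(*_k)$ fails in every continuation of $M$, so the clique has fewer than $k$ elements. By Lemma 4, $N$ is a retractor.

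**(5)⇒(2).** By Lemmas 1 and 3, $M$ has an $|L(M)|^+$-saturated lpc continuation. As $M$ is lpc, it embeds there as a positive substructure. So this continuation is a retractor.

**(2)⇒(1).** Let $C$ be a retractor, and let $Q$ be a common continuation of $M$ and $C$. Composing $M\to Q$ with a retraction $Q\to C$ makes $C$ a continuation of $M$.

A family of lp-definable subsets of a ball of $C$ with the finite intersection property gives a finitely solvable system in one unknown. Lemma 2(a) solves it in a continuation of $C$, and a retraction carries the solution to one in $C$. So every ball of $C$ is compact. ∎

## 4. Consequences

This section is not needed for the Theorem. It derives the other principal results of [RS2] on retractors from the same lemmas. Numbers in brackets refer to [RS2].

**Corollary 1** [3.12, 3.24, 3.25]. *For a model $C$, the following are equivalent:*

*(a) $C$ is a retractor;*

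*(b) $C$ is lpc and $\kappa$-saturated for every $\kappa$;*

*(c) $C$ is lpc and has compact balls.*

*Proof.* Retractions carry solutions back, so a retractor is $\lambda$-closed for all $\lambda$. Conversely, a model $C$ that is $\lambda$-closed for all $\lambda$ solves $\Delta(B/C)$ for every continuation $B$, so it is a retractor by (D). Lemma 3 now gives (a)⇔(b).

A retractor is therefore lpc, and it has compact balls by the proof of (2)⇒(1). Finally, (c)⇒(a) follows from (D) and Lemma 2(b). ∎

**Corollary 2** (Universality Lemma) [3.26]. *Let $N$ be a model with compact balls and $A$ a substructure. Every local model $B$ of $\mathrm{Th}_-(N/A)$ has an $L(A)$-homomorphism to $N$.*

*Proof.* Each finite part of $\Delta(B/A)$ is solvable in $N$. Otherwise the negation of its existential closure would lie in $\mathrm{Th}_-(N/A)$ and fail in $B$. Apply Lemma 2(b). ∎

**Corollary 3** [3.13, 3.19, 3.38].

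*(a) Every homomorphism from a retractor to an lpc model is an isomorphism. In particular, every endomorphism of a retractor is an automorphism.*

*(b) An lpc model is a retractor if and only if every lpc model compatible with it has a homomorphism to it. Compatible retractors are isomorphic.*

*(c) Every retractor $C$ has size at most $2^{|L|}$.*

*Proof.* (a) A retraction of the homomorphism is onto, and it is an embedding because its domain is lpc. So the retraction is an isomorphism, and the given map is its inverse.

(b) Any model compatible with a retractor maps to it, as in (2)⇒(1). With (a), this shows that compatible retractors are isomorphic. Conversely, an lpc model $M$ with the stated property satisfies (3). So it is compatible with a retractor $C$, and the resulting map $C\to M$ is an isomorphism by (a).

(c) Take $M\preceq C$ with $|M|\le|L|$. We check that $M$ is lpc. Given a continuation $B$ of $M$, (D) and Lemma 2(a) give a continuation $B'$ of $B$ and a homomorphism $C\to B'$ over $M$. A positive sentence over $M$ that holds in $B$ then holds in $B'$, hence in the lpc model $C$, hence in $M$.

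By Lemma 1, $M$ has an $|L|$-closed continuation $N$ of size at most $2^{|L|}$. By Lemma 3 and (2)⇒(5), $N$ is a retractor, so it has compact balls. The proof of (1)⇒(3) gives $|C|\le|N|$. ∎

**Corollary 4** [3.36, and 3.40 without weak completeness]. *$T$ is LPCo if and only if every model has a continuation that is a retractor. In that case every $|L|^+$-saturated lpc model is a retractor.*

*Proof.* Suppose $T$ is LPCo, and consider a clique with ball $d(o)$ and formula $\varphi(x,y,e)$. By the locality axioms, a single bound $\beta$ satisfies $\beta(a,e)$ for all $a\in d(o)$. Applying LPCo to $\varphi,\beta,d*d$ shows that the clique is finite. Now apply Lemmas 1, 3 and 4.

Conversely, suppose $\varphi,\beta,d$ witness that $T$ is not LPCo, and let $\mu>2^{|L|}$. By compactness, some $U\models T_0$ has elements $a_i$ ($i<\mu$) and a tuple $e$ satisfying $\beta(a_i,e)\wedge d(a_i,a_j)\wedge\varphi(a_i,a_j,e)$ for all $i\neq j$.

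Take these elements, the constants, and one element of each sort not yet represented. By $\beta$, $d$ and (A1–A4), they form a model. As in Lemma 2(a), the union of the balls around them is a model in which $\varphi(a_i,a_j,e)$ still holds. The $a_i$ stay distinct in every continuation of it. By Corollary 3(c), no such continuation is a retractor. ∎

Let $C$ be a retractor. The *pointwise topology* on sort-preserving maps $C\to C$ has basic closed sets $\{\sigma:C\models\chi(\sigma a,b)\}$, where $\chi$ is an lp formula and $a,b$ are finite tuples.

**Corollary 5** [3.49, omitting its remark on entourages].

*(a) $\mathrm{Aut}(C)$ is closed and $T_1$, and inversion and translations are continuous on it.*

*(b) Given a ball $d_s(o_s)$ in each sort $s$, the set $G$ of automorphisms $\sigma$ with $\sigma o_s\in d_s(o_s)$ for all $s$ is compact.*

*(c) If $F$ is a closed subset of a product of balls and $V$ is open, both in the lp topology on tuples, then $\{\sigma:\sigma F\subseteq V\}$ is open in $\mathrm{Aut}(C)$.*

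*Proof.* Regard a map $\sigma$ as the assignment $x_a\mapsto\sigma a$ for $a\in C$. The closed sets are then exactly the solution sets of sets of lp formulas over $C$ in the unknowns $x_a$.

(a) By Corollary 3(a), $\mathrm{Aut}(C)$ is the solution set of the parameter-free atomic formulas true under $x_a\mapsto a$. The point $\sigma$ is the solution set of $\{x_a=\sigma a:a\in C\}$. Continuity follows because, for automorphisms,
$$\chi(\sigma^{-1}a,b)\Leftrightarrow\chi(a,\sigma b),\qquad \chi(\alpha\sigma\gamma a,b)\Leftrightarrow\chi(\sigma(\gamma a),\alpha^{-1}b).$$

(b) If $d(a,o_s)$ holds, then $(d*d_s)(\sigma a,o_s)$ holds for every $\sigma\in G$. So $G$ is the solution set of a system. Take a family of basic closed sets with the finite intersection property on $G$, and add their formulas to this system. The result is finitely solvable, hence solvable by Corollary 1 and Lemma 2(b).

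(c) Let the sets of lp formulas $\Phi(x,b)$ and $\Theta(x,c)$ define $F$ and the complement of $V$, with $\Phi$ confining $x$. Then $\sigma F\not\subseteq V$ exactly when the system $\Phi(x,\sigma b)\cup\Theta(x,c)$ is solvable in $C$. By Lemma 2(b), this happens exactly when each finite part is solvable within the confining balls. These are lp conditions on $(\sigma b,c)$, so they define a closed set of automorphisms. ∎
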